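\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\BV{\mathrm{BV}}
\newcommand\MZ{\mathcal M_{\Z}}
\newcommand\MR{\mathcal M_{\R}}
\newcommand\SZ{\mathcal S_{\Z}}
\newcommand\SR{\mathcal S_{\R}}
\newcommand\AZ{A^{\Z}}
\newcommand\AR{A^{\R}}
\newcommand\An{\mathcal A}
\newcommand\intd{\mathop{}\!\mathrm d}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
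\renewcommand{\geq}{\geqslant}

\title{Endpoint regularity of discrete maximal functions\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the discrete centered Hardy-Littlewood maximal operator over Euclidean balls satisfies $\|\nabla\mathcal Mf\|_{\ell^1(\Z^d)}\leq C_d\|\nabla f\|_{\ell^1(\Z^d)}$ for every $d\geq2$, and that it is continuous on $\BV(\Z^d)$. The same holds for $\ell^q$ balls with $1<q<\infty$ and for convex bodies of positive curvature. In contrast, for every $d\geq3$ we construct a smooth symmetric convex body for which the inequality fails on $\Z^d$, although it holds on $\R^d$. Thus a question of Carneiro and Hughes has a positive answer for the centered ball operator and a negative answer in general. The positive results follow from a new transference principle together with the recent continuous bounds of OpenAI and Long.
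\end{abstract}

\section{Introduction}

\subsection{Gradient bounds for continuous maximal operators}

By a convex body we mean a compact convex set $K\subset\R^d$ with the origin in its interior. We write $B(x,r):=x+rK$. For a locally integrable $F:\R^d\to\R$, the centered maximal function associated to $K$ is given by
\begin{align*}
\AR_rF(x)&:=\frac1{|K|r^d}\int_{B(x,r)}F(y)\intd y,&
\SR F(x)&:=\sup_{r>0}\AR_rF(x),&
\MR F&:=\SR|F|.
\end{align*}
The Euclidean ball yields the classical Hardy-Littlewood maximal operator.

Kinnunen \cite{Ki} proved that this operator is bounded on $W^{1,p}(\R^d)$ for $p>1$. Haj{\l}asz and Onninen \cite{HO} asked whether the gradient bound survives at $p=1$. On the line this was confirmed by Tanaka \cite{Ta} and by Aldaz and P\'erez L\'azaro \cite{AP} for the uncentered operator, and by Kurka \cite{Ku} for the centered one. In higher dimensions Weigt treated uncentered balls for characteristic functions \cite{W1} and uncentered cubes for all functions \cite{W2}. The centered problem was solved very recently, first for the planar disk by OpenAI \cite{OAI} and then in all dimensions by Long.

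\begin{theorem}[{\cite[Theorem 1.1]{Lo}}]\label{thm:long}
Let $d\geq2$ and let $K$ be a convex body whose boundary is of class $C^{1,\theta}$ for some $0<\theta\leq1$. Then there is $C_K<\infty$ such that for all real valued $F\in W^{1,1}(\R^d)$ and all $0<a\leq b<\infty$,
\[
\Bigl\|\nabla\sup_{a\leq r\leq b}\AR_rF\Bigr\|_{L^1(\R^d)}\leq C_K\|\nabla F\|_{L^1(\R^d)}.
\]
\end{theorem}

\subsection{Gradient bounds for discrete maximal operators}

Let $N(r)$ be the number of lattice points in $rK$. For $f:\Z^d\to\R$ and $n\in\Z^d$ define
\begin{align*}
\AZ_rf(n)&:=\frac1{N(r)}\sum_{w\in B(n,r)\cap\Z^d}f(w),&
\SZ f(n)&:=\sup_{r\geq0}\AZ_rf(n),&
\MZ f&:=\SZ|f|,
\end{align*}
and
\begin{align*}
|\nabla f(n)|&:=\sum_{i=1}^d|f(n+e_i)-f(n)|,&
\var(f)&:=\sum_{n\in\Z^d}|\nabla f(n)|.
\end{align*}
The space $\BV(\Z^d)$ consists of the functions for which the norm $|f(0)|+\var(f)$ is finite. The discrete form of the question of Haj{\l}asz and Onninen asks whether
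\begin{equation}\label{eq:goal}
\var(\MZ f)\leq C\var(f)\qquad\text{for all }f\in\BV(\Z^d).
\end{equation}

Much is known in one dimension. For the uncentered operator, Bober, Carneiro, Hughes and Pierce \cite{BCHP} obtained the analogous bound with $C=1$. Liao, Madrid, Palsson and Weigt \cite{LMPW} found the sharp $\ell^p$ bounds for its first and second derivatives on characteristic functions. The centered case is due to Temur.

\begin{theorem}[\cite{Te}]
For $d=1$ and $K=[-1,1]$ the inequality \eqref{eq:goal} holds.
\end{theorem}

Both operators are also continuous on $\BV(\Z)$, see \cite{CMP,Ma2}. In higher dimensions Carneiro and Hughes proved a bound with a larger right hand side.

\begin{theorem}[\cite{CH}]
For every $d\geq1$ and every convex body $K$ there is $C<\infty$ such that
\[
\var(\MZ f)\leq C\|f\|_{\ell^1(\Z^d)}\qquad\text{for all }f\in\ell^1(\Z^d).
\]
\end{theorem}

They raised the question whether this can be strengthened to \eqref{eq:goal}. We refer to \cite{Ma1} for sharp constants in their theorem and to the survey \cite{Ca} for further background. As far as we know, \eqref{eq:goal} has not been proved or disproved in the literature for any convex body in dimension $d\geq2$.

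On $\Z$, a discrete average is a continuous average of the associated step function, and variation bounds pass from $\R$ to $\Z$, see Bilz and Weigt \cite{BW}. For Euclidean balls there is no such identity. The natural estimate for the discretization error has $\ell^1$ norm of order $\var(f)$ on \emph{each} dyadic range of radii, so it cannot be summed.

\subsection{Table of known results}

Table~\ref{table:old} collects what is known about the centered operator.

\begin{table}[h]
\centering
\begin{tabular}{|l|ccc|}
\hline
& $d=1$ & Euclidean ball, $d\geq2$ & all smooth bodies, $d\geq3$\\
\hline
$\|\nabla\MR F\|_{L^1}\leq C\|\nabla F\|_{L^1}$ & true & true & true\\
$\var(\MZ f)\leq C\|f\|_{\ell^1}$ & true & true & true\\
$\var(\MZ f)\leq C\var(f)$ & true & open & open\\
\hline
\end{tabular}
\caption{Known endpoint bounds for centered maximal operators.}
\label{table:old}
\end{table}

\section{Main Results}

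We settle both open entries of Table~\ref{table:old}. From now on $d\geq2$, and $\rho(x):=\inf\{r>0:x\in rK\}$ denotes the gauge of $K$.

\begin{definition}\label{def:curved}
A convex body $K$ is \emph{curved} if $\rho\in C^1(\R^d\setminus\{0\})$ and there are $0<\theta\leq1$ and $C<\infty$ such that for all unit vectors $e,e'$ and all $t>0$,
\begin{align}
|\nabla\rho(e)-\nabla\rho(e')|&\leq C|e-e'|^\theta,\label{eq:K1}\\
|\{x\in K:|e\cdot\nabla\rho(x)|\leq t\}|&\leq Ct^\theta.\label{eq:K2}
\end{align}
\end{definition}

The Euclidean ball, the $\ell^q$ balls with $1<q<\infty$, and all bodies with $C^2$ boundary of positive Gaussian curvature are curved, see Lemma~\ref{lem:examples}. No symmetry is required.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $K$ be the Euclidean ball or any other curved convex body. Then there is $C_K<\infty$ such that for all $f\in\BV(\Z^d)$,
\[
\var(\MZ f)\leq C_K\var(f).
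\]
The same holds for $\SZ$.
\end{theorem}

\begin{theorem}\label{thm:cont}
For every curved convex body, $\MZ:\BV(\Z^d)\to\BV(\Z^d)$ is continuous.
\end{theorem}

Condition \eqref{eq:K2} plays no role in Theorem~\ref{thm:long}. On the lattice it cannot be dropped.

\begin{theorem}\label{thm:counter}
For every $d\geq3$ there is a convex body $K=-K$ with $C^\infty$ boundary such that
\[
\var(\MZ f)=\infty\qquad\text{for }f=1+\chi_{\{0\}}-\chi_{\{-e_1\}}.
\]
Moreover, $\var(\MZ f)/\var(f)$ is unbounded on the nonzero finitely supported $f:\Z^d\to\{0,1,2\}$.
\end{theorem}

By Theorem~\ref{thm:long} the continuous bound holds for this body. Hence the discrete and the continuous problem have different answers. Even for the Euclidean ball, Theorem~\ref{thm:main} does not survive rounding the radii.

\begin{theorem}\label{thm:integer}
Let $d\geq2$ and let $K$ be the Euclidean unit ball. Then $\var(\sup_{r\in\N_0}\AZ_rf)/\var(f)$ is unbounded on the nonzero finitely supported $f:\Z^d\to\{0,1,2\}$.
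\end{theorem}

Theorem~\ref{thm:main} rests on the following transference principle. The \emph{interpolation} of $f:\Z^d\to\R$ is
\begin{align*}
F(x)&:=\sum_{w\in\Z^d}f(w)\Lambda(x-w),&\Lambda(x)&:=\prod_{i=1}^d(1-|x_i|)_+.
\end{align*}
For $f\in\BV(\Z^d)$, both $F$ and $\SR F$ are bounded and Lipschitz, and $\|\nabla F\|_{L^1(\R^d)}\leq\var(f)$.

\begin{theorem}\label{thm:transfer}
Let $K$ be a curved convex body. Then there is $C_K<\infty$ such that for all $f\in\BV(\Z^d)$ with interpolation $F$,
\[
\var(\SZ f)\leq C_K\bigl(\|\nabla\SR F\|_{L^1(\R^d)}+\var(f)\bigr).
\]
\end{theorem}

\begin{remark}
The proofs of Theorems~\ref{thm:counter}, \ref{thm:integer} and \ref{thm:transfer} use only classical tools. Theorems~\ref{thm:main} and \ref{thm:cont} use in addition Theorem~\ref{thm:long}, which at present is available as a preprint. We do not treat polytopes, general convex bodies in the plane, or uncentered operators.
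\end{remark}

The last row of Table~\ref{table:old} now reads as in Table~\ref{table:new}.

\begin{table}[h]
\centering
\begin{tabular}{|l|ccc|}
\hline
& $d=1$ & Euclidean ball, $d\geq2$ & all smooth bodies, $d\geq3$\\
\hline
$\var(\MZ f)\leq C\var(f)$ & true & \fbox{true} & \fbox{false}\\
\hline
\end{tabular}
\caption{The new entries are framed.}
\label{table:new}
\end{table}

\paragraph{Proof strategies}
\begin{enumerate}
\item
We do not try to sum the discretization errors. Instead we show in Proposition~\ref{prop:linear} that a lattice average of radius about $R$ is an affine function of its center over distances up to $R^\varepsilon$, provided that the radius is adjusted along with the center. The error in this statement has $\ell^1$ norm $O(R^{-\varepsilon}\var(f))$, which can be summed over dyadic $R$.
\item
To prove this we split $f$ into a smooth and a rough part. The smooth part is handled by equidistribution of lattice points. Near the boundary of a typical ball, the rough part is concentrated around a single pivot, and we choose the radius so that the boundary stands still there. Concentration on a cap by counting pairs, and cancellation at a pivot, also appear in the continuous argument of \cite{Lo}, which builds on \cite{OAI}. On the line, rescaling about a fixed point is used in \cite{BW,CW}.
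\item
Wherever the slope of the affine function exceeds the error, $\SZ f$ rises along a lattice ray until the ray enters the corresponding superlevel set of the continuous maximal function. Lemma~\ref{lem:rays} turns this into a comparison of perimeters. It is in the spirit of the level set arguments of \cite{W1,W2}.
\item
A discrete average separates two neighboring points completely as soon as their distances to the center differ by any positive amount. Therefore $\MZ$ detects the sign of $\partial_1\rho$, and this sign can be very irregular on a smooth convex body. This leads to Theorem~\ref{thm:counter}. Irregular shadow boundaries are a familiar phenomenon in convex geometry, see for instance \cite{GS}.
\end{enumerate}

\section{Preliminaries}

Constants $c,C$ and those implicit in $\lesssim$ depend only on $K$ unless indicated otherwise. Two lattice points are \emph{neighbors} if their distance is $1$. We abbreviate $\|\cdot\|_1=\|\cdot\|_{\ell^1(\Z^d)}$.

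\subsection{Functions of bounded variation on the lattice}

For $m:\Z^d\to\R$ put
\[
\nabla^-m(n):=\sum_{n'\text{ neighbor of }n}(m(n)-m(n'))_+.
\]
Then
\begin{equation}\label{eq:coarea}
\var(m)=\sum_{n\in\Z^d}\nabla^-m(n)=\int_\R\var(\chi_{\{m>\lambda\}})\intd\lambda.
\end{equation}

\begin{lemma}\label{lem:bv}
Let $f\in\BV(\Z^d)$.
\begin{enumerate}
\item The limit $f(\infty):=\lim_{|n|\to\infty}f(n)$ exists, and $f-f(\infty)$ is a limit in $\BV(\Z^d)$ of finitely supported functions.
\item If $\nabla^-\SZ f(n)>0$, then the supremum defining $\SZ f(n)$ is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sup|f|\leq|f(0)|+\var(f)$. By \eqref{eq:coarea}, for almost every $\lambda$ only finitely many edges leave $\{f>\lambda\}$. The complement of a box is connected because $d\geq2$, so this set is finite or cofinite. Hence $f(\infty)$ exists, and we may assume $f(\infty)=0$. For $t>0$ let $f_t:=\max\{-t,\min\{f,t\}\}$. Then $f-f_t$ is finitely supported, and $f_t\to0$ in $\BV(\Z^d)$ as $t\to0$ by dominated convergence.

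Since $\AZ_rf(n)\to0$ as $r\to\infty$, we have $\SZ f\geq0$. If $\nabla^-\SZ f(n)>0$ then $\SZ f(n)>0$, so only a bounded range of radii matters. That range yields finitely many different averages.
\end{proof}

\begin{lemma}\label{lem:rays}
Let $m,v:\Z^d\to\R$ and $X\subset\Z^d$. Assume that for every $n\in X$ there are $e\in\{\pm e_1,\dots,\pm e_d\}$ and $h\in\N$ such that
\begin{enumerate}
\item $v\leq m$ at all neighbors of $n$,
\item $m\geq m(n)$ at all neighbors of $n+je$, for each $2\leq j\leq h$,
\item $v(n+he)\geq m(n)$.
\end{enumerate}Then $\sum_{n\in X}\nabla^-m(n)\leq8d^2\var(v)$.
\end{lemma}

\begin{proof}
Let $X_\lambda$ be the set of $n\in X$ that have a neighbor $n'$ with $m(n')\leq\lambda<m(n)$. Then $\sum_X\nabla^-m\leq2d\int\#X_\lambda\intd\lambda$.

Fix $\lambda$ and put $E:=\{v>\lambda\}$. For $n\in X_\lambda$ let $\pi(n)$ be the first of the points $n,n+e,\dots,n+he$ that lies in $E$. It exists by (iii). It has a neighbor outside $E$, namely its predecessor if $\pi(n)\neq n$, and $n'$ if $\pi(n)=n$, by (i). There are at most $\var(\chi_E)$ such points.

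Suppose that $n_1,n_2\in X_\lambda$ have the same direction $e$ and the same image under $\pi$. We may assume $n_2=n_1+je$ with $0\leq j\leq h(n_1)$. If $j\geq2$, then (ii) gives $m\geq m(n_1)>\lambda$ at all neighbors of $n_2$, contradicting $n_2\in X_\lambda$. So every point has at most two preimages per direction, and $\#X_\lambda\leq4d\var(\chi_E)$. Now integrate in $\lambda$ and use \eqref{eq:coarea}.
\end{proof}

\subsection{Curved bodies}

\begin{lemma}\label{lem:examples}
The $\ell^q$ balls with $1<q<\infty$ are curved, and so are convex bodies with $C^2$ boundary of positive Gaussian curvature.
\end{lemma}

\begin{proof}
In the second case the Gauss map is a $C^1$ diffeomorphism, so $\theta=1$ works. In the first case $\partial_i\rho(x)=\sgn(x_i)|x_i|^{q-1}\rho(x)^{1-q}$, which is H\"older continuous on the sphere. If $x\in K$ and $|e\cdot\nabla\rho(x)|\leq t$, then $|\sum_i(e\cdot e_i)\sgn(x_i)|x_i|^{q-1}|\leq t$. Choose $i$ with $|e\cdot e_i|\geq d^{-1/2}$. For fixed values of the other coordinates, $x_i$ is confined to an interval of length $\lesssim t^{\min\{1,1/(q-1)\}}$.
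\end{proof}

Up to the end of Section~\ref{sec:cont}, $K$ is curved. The function $\nabla\rho$ is homogeneous of degree $0$, satisfies $c\leq|\nabla\rho|\leq C$, and by \eqref{eq:K1},
\begin{equation}\label{eq:holder}
|\nabla\rho(x)-\nabla\rho(y)|\lesssim(|x-y|/|x|)^\theta\qquad\text{for }x,y\neq0.
\end{equation}
For large $R$ we write $\An:=\{x\in\R^d:R/4\leq\rho(x)\leq8R\}$.

\begin{lemma}\label{lem:count}
Let $R$ be large and $t\geq R^{-\theta}$.
\begin{enumerate}
\item For every $v\in\R^d$ and every unit vector $e$,
\[
\#\{n\in\Z^d:v-n\in\An,\ |e\cdot\nabla\rho(v-n)|\leq t\}\lesssim t^\theta R^d.
\]
\item For all distinct $w,z\in\Z^d$,
\[
\#\{n\in\Z^d:w-n,z-n\in\An,\ |\rho(w-n)-\rho(z-n)|\leq t|w-z|\}\lesssim t^{\theta/2}R^d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:holder} we have $|e\cdot\nabla\rho|\lesssim t$ on the unit cube centered at each such $v-n$. These cubes do not overlap, so the claim follows from \eqref{eq:K2} by scaling.

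(ii) Let $h:=w-z$, $e:=h/|h|$ and $q(x):=(\rho(x+h)-\rho(x))/|h|$. We may assume $1\leq|h|\lesssim R$. On the unit cube centered at any of the points $z-n$ in question, \eqref{eq:holder} gives $|\nabla q|\lesssim|h|^{\theta-1}R^{-\theta}\leq t$. It therefore suffices to show that for $0<s\leq1/4$,
\[
|\{x:|x|\leq CR,\ |q(x)|\leq s\}|\lesssim s^{\theta/2}R^d.
\]
The part of this set on which $|\partial_e\rho|\leq\sqrt s$ obeys the bound by \eqref{eq:K2}. By convexity $\partial_e\rho(x)\leq q(x)\leq\partial_e\rho(x+h)$. Almost everywhere on the remaining part we thus have $\partial_e\rho(x)<-\sqrt s$ and $\partial_e\rho(x+h)\geq-s$, which gives $\partial_eq(x)\geq\sqrt s/(2|h|)$. Since $q$ is nondecreasing in direction $e$, the remaining part meets almost every line parallel to $e$ in measure at most $4\sqrt s|h|$. Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem:trace}
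Let $G$ be locally Lipschitz, let $\omega\geq0$ be measurable and homogeneous of degree $0$, and let $I\subset[R/4,8R]$ be an interval. Then for all $x\in\R^d$,
\[
\int_{\rho(v-x)\in I}|G(v)|\omega(v-x)\intd v\lesssim|I|\int_{x+\An}\Bigl(|\nabla G(v)|+\frac{|G(v)|}R\Bigr)\omega(v-x)\intd v.
\]
\end{lemma}

\begin{proof}
For $u\in\partial K$ and $s\in I$, the fundamental theorem of calculus gives
\[
|G(x+su)|\lesssim\int_{R/4}^{8R}\bigl(|\nabla G|+|G|/R\bigr)(x+s'u)\intd s'.
\]
Integrate this in polar coordinates with respect to $\partial K$.
\end{proof}

\subsection{Lattice points near a hyperplane}

Fix a smooth $\phi\geq0$ with integral $1$ and support in the Euclidean unit ball, and let $\phi_D:=D^{-d}\phi(\cdot/D)$. For measurable $E\subset\R^d$ and $v\in\R^d$ put
\[
\Delta_E(v):=\sum_{w\in E\cap\Z^d}\phi_D(w-v)-\int_E\phi_D(w-v)\intd w.
\]
By Poisson summation, $|\Delta_{\R^d}(v)|\leq C_LD^{-L}$ for every $L$. Given $D\geq4$ and $1\leq H\leq D$, we call $\nu\in\R^d$ \emph{resonant} if $|s\nu-k|<D^{-1/2}$ for some $s\in[-H,H]$ and some $k\in\Z^d\setminus\{0\}$.

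\begin{lemma}\label{lem:halfspace}
Let $\nu$ be a value of $\nabla\rho$ and let $t\in\R$. Assume that within the ball $\{w:|w-v|\leq D\}$,
\[
\{w:\nu\cdot w\leq t-1/H\}\subset E\subset\{w:\nu\cdot w\leq t+1/H\}.
\]
Then $|\Delta_E(v)|\lesssim1/D$. If $\nu$ is not resonant, then $|\Delta_E(v)|\lesssim1/(HD)$.
\end{lemma}

\begin{proof}
Let $T:=H$ if $\nu$ is not resonant, and $T:=\min\{1,1/(2|\nu|)\}$ otherwise. In both cases $|s\nu-k|\geq D^{-1/2}$ for $|s|\leq T$ and $k\neq0$, and we have to show $|\Delta_E(v)|\lesssim1/(TD)$. The image of the measure $\phi_D(w-v)\intd w$ under $w\mapsto\nu\cdot w$ has density $\lesssim1/D$. By the assumed inclusions it thus suffices to treat $E=\{w:\nu\cdot w\in I\}$ for an interval $I$ of length $\lesssim D$.

We use Selberg's functions, see \cite{Va}. These are continuous integrable functions $\sigma_-\leq\chi_I\leq\sigma_+$ with Fourier transforms supported in $[-T,T]$ and with $\int|\sigma_\pm-\chi_I|=1/T$. Replacing $\chi_I$ by $\sigma_\pm$ changes the integral in $\Delta_E(v)$ by $O(1/(TD))$, and bounds the sum from above or below. By Fourier inversion and Poisson summation,
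\[
\Bigl|\sum_{w\in\Z^d}\phi_D(w-v)\sigma_\pm(\nu\cdot w)-\int\phi_D(w-v)\sigma_\pm(\nu\cdot w)\intd w\Bigr|
\leq\int_{-T}^T|\widehat{\sigma_\pm}(s)|\sum_{k\neq0}\bigl|\widehat\phi(D(k-s\nu))\bigr|\intd s.
\]
Here $|\widehat{\sigma_\pm}|\lesssim D$, and the sum over $k$ is $O(D^{-4})$ because $\widehat\phi$ decays rapidly. The right hand side is therefore $\lesssim TD^{-3}\leq1/(TD)$.
\end{proof}

\section{Proof of the Main Results}

We begin with the transference principle, deduce Theorems~\ref{thm:main} and \ref{thm:cont}, and end with the two counterexamples.

\subsection{Proof of Theorem~\ref{thm:transfer}}

By a dyadic number we mean a power of $2$. To a large dyadic $R$ we associate
\begin{align*}
\delta&:=R^{-\theta/4},&D&:=R^{\theta^2/32},&H&:=D^{\theta/(2d+2)}=:R^\varepsilon.
\end{align*}
These satisfy
\begin{align}\label{eq:param}
H^{d+1}&=D^{\theta/2},&H^3&\leq D,&\delta^{\theta/4}&=D^{-2},&R^{-\theta}=\delta^4&\leq\delta\leq D^{-3}.
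\end{align}

\begin{proposition}\label{prop:linear}
There is a dyadic $R_0=R_0(K)$ with $R_0^\varepsilon\geq3\sqrt d$ and the following property. Let $f\in\BV(\Z^d)$ have interpolation $F$, and let $R\geq R_0$ be dyadic. Then there is $\eta_R:\Z^d\to[0,\infty)$ with
\[
\|\eta_R\|_1\lesssim R^{-\varepsilon}\var(f),
\]
and for all $n\in\Z^d$ and $r\in[R,2R]$ there is $\xi=\xi(n,r)\in\R^d$, such that the following hold.
\begin{enumerate}
\item For all $x,x'\in\Z^d$ within distance $H$ of $n$ there is $r'\in[R/2,4R]$ with
\[
|\AZ_{r'}f(x')-\AZ_rf(x)-\xi\cdot(x'-x)|\leq\eta_R(n).
\]
\item For all $x,x'\in\R^d$ within distance $H$ of $n$ there is $r'\in[R/2,4R]$ with
\[
|\AR_{r'}F(x')-\AR_rF(x)-\xi\cdot(x'-x)|\leq\eta_R(n).
\]
\item $\AR_rF(n)\leq\SZ f(n)+\eta_R(n)$.
\item $|\AZ_sf(n)-\AR_sF(n)|\leq H\eta_R(n)$ for all $s\in[R/2,4R]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Partition $\Z^d$ into cubes $Q$ with $R^d$ points each. Let $Q^*\subset\R^d$ be a cube around $Q$ with lattice vertices and side length $CR$. We take it so large that all points used below lie in the set $\Omega$ of points at distance at least $R$ from $\R^d\setminus Q^*$. Put $V:=\sum_{w\in Q^*}|\nabla f(w)|$. Since the cubes $Q^*$ have bounded overlap, it suffices to construct $\eta_R$ on one cube $Q$ with $\sum_Q\eta_R\lesssim V/H$.

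None of (i)--(iv) changes when a constant is added to $f$, so we assume $\sum_{Q^*}f=0$. Let $F^\#$ be the interpolation of $|f|$. By the discrete Poincar\'e inequality,
\begin{align}\label{eq:poincare}
\sum_{Q^*}|f|&\lesssim RV,&\int_{Q^*}\Bigl(|\nabla G|+\frac{|G|}R\Bigr)&\lesssim V\quad\text{for }G\in\{F,F^\#\}.
\end{align}
Let $g:=F*\phi_D$ on $\R^d$ and $b:=f-g$ on $\Z^d$. On the lattice, $g$ is a convex combination of translates of $f$ by vectors of length $\lesssim D$. Hence
\begin{align}\label{eq:split}
\sum_\Omega|b|&\lesssim DV,&\int_\Omega|\nabla g|&\lesssim V,&\int_\Omega|\nabla^2g|&\lesssim V/D.
\end{align}
For real centers $x$ define
\[
a(x,s):=\frac1{|K|s^d}\sum_{w\in B(x,s)\cap\Z^d}f(w),
\]
and define $a_g$ and $a_b$ in the same way with $g$ and $b$ in place of $f$. Since $\Lambda$ is even,
\begin{equation}\label{eq:average}
\AR_sF(x)=\int\Lambda(t)a(x+t,s)\intd t.
\end{equation}
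From now on $n\in Q$, $|x-n|\leq2H$, $|x'-n|\leq2H$ and $s\in[R/2,4R]$.

\paragraph{\underline{Step 1: The smooth part.}}
Let $\omega(y):=1$ if $\nabla\rho(y)$ is resonant, and $\omega(y):=1/H$ otherwise. For each $k\in\Z^d\setminus\{0\}$ fix a unit vector $u_k\perp k$. If $\nu=\nabla\rho(y)$ satisfies $|s'\nu-k|<D^{-1/2}$ with $|s'|\leq H$, then $|k|\lesssim H$ and $|s'|\gtrsim1$, so $|u_k\cdot\nu|\lesssim D^{-1/2}$. There are $O(H^d)$ such $k$, and $H^dD^{-\theta/2}=1/H$. Thus \eqref{eq:K2} and Lemma~\ref{lem:count}\,(i) give
\begin{align}\label{eq:omega}
\int_K\omega&\lesssim\frac1H,&\sum_{n'\in\Z^d\cap(v-\An)}\omega(v-n')&\lesssim\frac{R^d}H\quad\text{for all }v\in\R^d.
\end{align}
Suppose that the ball $\{w:|w-v|\leq D\}$ meets $\partial B(x,s)$. Then $|\rho(v-n)-s|\lesssim D$, and by \eqref{eq:holder}, on this ball
\[
\rho(w-x)=\rho(v-x)+\nabla\rho(v-n)\cdot(w-v)+O(D^2R^{-\theta}).
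\]
The error is at most $1/H$ for large $R$, so Lemma~\ref{lem:halfspace} applies with $\nu=\nabla\rho(v-n)$. If the ball misses $\partial B(x,s)$, then $\Delta_{B(x,s)}(v)$ equals $0$ or $\Delta_{\R^d}(v)$. In all cases
\begin{equation}\label{eq:Delta}
|\Delta_{B(x,s)}(v)|\lesssim\frac{\chi_{B(x,s)}(v)}{RH}+\frac{\omega(v-n)}D\chi_{\{|\rho(v-n)-s|\leq CD\}}.
\end{equation}
We have $|K|s^d\bigl(a_g(x,s)-\AR_sg(x)\bigr)=\int F(v)\Delta_{B(x,s)}(v)\intd v$. So \eqref{eq:Delta}, \eqref{eq:poincare} and Lemma~\ref{lem:trace} yield
\begin{align}\label{eq:ag}
|a_g(x,s)-\AR_sg(x)|&\lesssim\frac{V/H+Y(n)}{R^d},&Y(n)&:=\int_{n+\An}\Bigl(|\nabla F(v)|+\frac{|F(v)|}R\Bigr)\omega(v-n)\intd v.
\end{align}
By \eqref{eq:omega} and \eqref{eq:poincare}, $\sum_QY\lesssim R^dV/H$.

Integrating \eqref{eq:Delta} against $1$ instead of $F$, with $x=n$, gives $N(s)=|K|s^d+O(R^{d-1}/H)$. Since $|\AZ_sf(x)|\lesssim R^{1-d}V$ by \eqref{eq:poincare}, it follows that
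\begin{equation}\label{eq:normal}
|\AZ_sf(x)-a(x,s)|\lesssim R^{-d}V/H\qquad\text{if }x\in\Z^d.
\end{equation}

\paragraph{\underline{Step 2: The pivot.}}
Call a pair of distinct lattice points $w,z\in n+\An$ \emph{bad} if
\[
|\rho(w-n)-\rho(z-n)|\leq\delta|w-z|.
\]
Define
\begin{align*}
J(n)&:=\Bigl(\sum_{(w,z)\text{ bad}}|b(w)||b(z)|\Bigr)^{1/2},&\beta(E)&:=\sum_{w\in E\cap\Z^d}|b(w)|.
\end{align*}
By the Cauchy-Schwarz inequality, Lemma~\ref{lem:count}\,(ii), \eqref{eq:split} and \eqref{eq:param},
\[
\sum_QJ\lesssim R^{d/2}\bigl(\delta^{\theta/2}R^d\bigr)^{1/2}DV=R^dV/D.
\]
Consequently the function
\[
\eta^0(n):=R^{-d}\bigl(V/H+Y(n)+J(n)\bigr)
\]
satisfies $\sum_Q\eta^0\lesssim V/H$. We will take $\eta_R=C\eta^0$.

Fix $r\in[R,2R]$ and a large constant $C_1$, and let
\[
\Sigma:=\{w\in\Z^d:|\rho(w-n)-r|\leq C_1H\}.
\]
For $z\in\Sigma$ let $\Sigma_z$ be the set of $w\in\Sigma$ for which $(w,z)$ is bad. There is $z\in\Sigma$ with $\beta(\Sigma_z)\leq J(n)$. Indeed, if $\beta(\Sigma)\leq J(n)$ then any $z$ will do, and otherwise we use $\sum_{z\in\Sigma}|b(z)|\beta(\Sigma_z)\leq J(n)^2$. Fix such a pivot $z$, and put
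\begin{align*}
\zeta&:=-\nabla\rho(z-n),&\Sigma'&:=\Sigma\setminus\Sigma_z.
\end{align*}
Every $w\in\Sigma'$ satisfies $|w-z|\leq2C_1H/\delta$. By \eqref{eq:holder}, for large $R$ and $w\in\Sigma'$,
\begin{equation}\label{eq:shift}
|\rho(w-x)-\rho(w-n)-\zeta\cdot(x-n)|\leq CH\Bigl(\frac H{\delta R}\Bigr)^\theta\leq CH^2\delta^3\leq\frac\delta{16},
\end{equation}
and the same holds for $x'$.

Let $r^0:=r+\zeta\cdot(x'-x)$ and $r^\pm:=r^0\pm\delta/8$. We claim that for one of the choices $r'=r^\pm$,
\begin{equation}\label{eq:symdiff}
\beta\bigl(B(x,r)\triangle B(x',r')\bigr)\leq2J(n).
\end{equation}
If $C_1$ is large enough, all lattice points of the symmetric difference lie in $\Sigma$. Those in $\Sigma_z$ contribute at most $J(n)$. For $w\in\Sigma'$, the numbers $\rho(w-x')-r^0$ and $\rho(w-x)-r$ differ by at most $\delta/8$ by \eqref{eq:shift}. Hence $\Sigma'\cap\bigl(B(x,r)\triangle B(x',r^\pm)\bigr)\subset W^\pm$, where
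\begin{align*}
W^+&:=\{w\in\Sigma':0<\rho(w-x)-r\leq\delta/4\},\\
W^-&:=\{w\in\Sigma':-\delta/4<\rho(w-x)-r\leq0\}.
\end{align*}
If $w\in W^+$ and $w'\in W^-$, then $w\neq w'$, and by \eqref{eq:shift}
\[
|\rho(w-n)-\rho(w'-n)|\leq\delta/2+\delta/8\leq\delta|w-w'|.
\]
So all these pairs are bad, and $\beta(W^+)\beta(W^-)\leq J(n)^2$. One of the two factors is at most $J(n)$, which proves \eqref{eq:symdiff}.

\paragraph{\underline{Step 3: Linearization.}}
Let $r'$ be as in \eqref{eq:symdiff}. Since $|r'-r|\lesssim H$, \eqref{eq:symdiff} and \eqref{eq:split} give
\[
|a_b(x',r')-a_b(x,r)|\lesssim R^{-d}J(n)+HR^{-d-1}DV\lesssim\eta^0(n).
\]
Let $U(x,s):=\AR_sg(x)=|K|^{-1}\int_Kg(x+sy)\intd y$. By \eqref{eq:split}, the first derivatives of $U$ in $(x,s)$ are $O(R^{-d}V)$, and its second derivatives are $O(R^{-d}V/D)$. Define
\[
\xi:=\nabla_xU(n,r)+\partial_sU(n,r)\,\zeta,
\]
which does not depend on $x$ or $x'$. By Taylor's formula and \eqref{eq:param},
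\[
|U(x',r')-U(x,r)-\xi\cdot(x'-x)|\lesssim(\delta+H^2/D)R^{-d}V\lesssim\eta^0(n).
\]
Together with \eqref{eq:ag} we obtain that for all $x,x'$ within distance $2H$ of $n$ there is $r'$ with
\begin{align}\label{eq:key}
|r'-r-\zeta\cdot(x'-x)|&\leq\delta,&|a(x',r')-a(x,r)-\xi\cdot(x'-x)|&\lesssim\eta^0(n).
\end{align}

\paragraph{\underline{Step 4: Conclusion.}}
Statement (i) follows from \eqref{eq:key} and \eqref{eq:normal}.

For (iii) apply \eqref{eq:key} with $x=n+t$ and $x'=n$, where $t\in[-1,1]^d$. With \eqref{eq:normal} this gives
\[
a(n+t,r)\leq\SZ f(n)+\xi\cdot t+C\eta^0(n).
\]
Integrate against $\Lambda$, and use \eqref{eq:average} and $\int t\Lambda(t)\intd t=0$.

For (ii) let $x,x'$ be within distance $H$ of $n$, and apply \eqref{eq:key} to $x+t$ and $x'+t$. The resulting radius $r'_t$ is within $\delta$ of $r^0=r+\zeta\cdot(x'-x)$, and $r^0$ does not depend on $t$. By \eqref{eq:poincare},
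\[
|a(x'+t,r'_t)-a(x'+t,r^0)|\lesssim\delta R^{-d}V+R^{-d}\sum_{|\rho(w-x'-t)-r^0|\leq\delta}|f(w)|.
\]
The integral of the last sum against $\Lambda(t)\intd t$ equals the integral of $F^\#$ over $\{v:|\rho(v-x')-r^0|\leq\delta\}$. By Lemma~\ref{lem:trace} it is $O(\delta V)$. In view of \eqref{eq:average}, this proves (ii) with the radius $r^0$.

For (iv), Lemma~\ref{lem:trace} shows that for $t\in[-1,1]^d$,
\[
|a(n+t,s)-a(n,s)|\lesssim R^{-d}\sum_{|\rho(w-n)-s|\leq C}|f(w)|\leq R^{-d}\int_{|\rho(v-n)-s|\leq C'}F^\#(v)\intd v\lesssim R^{-d}V.
\]
Now use \eqref{eq:average}, \eqref{eq:normal} and $R^{-d}V\leq H\eta^0(n)$.
\end{proof}

The next proposition bounds the variation of $\SZ f$ by that of a minorant. The approximation error is only required to be bounded on each scale separately.

\begin{proposition}\label{prop:compare}
Let $f\in\BV(\Z^d)$ and let $R_1\geq R_0$ be dyadic. Let $X\subset\Z^d$ be a set of points at which the supremum defining $\SZ f$ is attained by a radius $r\geq R_1$. Assume that $v:\Z^d\to\R$ satisfies $v\leq\SZ f$ at all neighbors of points of $X$, and that for all dyadic $R\geq R_1$ the function
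\[
E_R(n):=\sup_{R/2\leq s\leq4R}\bigl(\AZ_sf(n)-v(n)\bigr)_+
\]
satisfies $\|E_R\|_1\leq\Gamma$. Then
\[
\sum_{n\in X}\nabla^-\SZ f(n)\lesssim\var(v)+R_1^{-\varepsilon}(\var(f)+\Gamma).
\]
\end{proposition}

\begin{proof}
Write $m:=\SZ f$. For dyadic $R\geq R_1$ let $h:=\lfloor H\rfloor-1\geq2$ and
\[
\gamma_R(n):=\eta_R(n)+\frac1{h-1}\sum_{e\in\{\pm e_1,\dots,\pm e_d\}}E_R(n+he).
\]
Then $\sum_{R\geq R_1}\|\gamma_R\|_1\lesssim R_1^{-\varepsilon}(\var(f)+\Gamma)$.

For $n\in X$ choose a dyadic $R\geq R_1$ and $r\in[R,2R]$ with $m(n)=\AZ_rf(n)$, and let $\xi=\xi(n,r)$. By Proposition~\ref{prop:linear}\,(i), for all $y\in\Z^d$ with $|y|\leq H$,
\begin{equation}\label{eq:support}
\min\bigl\{m(n+y),\ v(n+y)+E_R(n+y)\bigr\}\geq m(n)+\xi\cdot y-\eta_R(n).
\end{equation}
Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ such that $\sigma:=\xi\cdot e=\max_i|\xi_i|$.

If $\sigma\leq\gamma_R(n)$, then \eqref{eq:support} gives $\nabla^-m(n)\leq4d\gamma_R(n)$. These points therefore obey the claimed bound.

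If $\sigma>\gamma_R(n)$, then for $2\leq j\leq h$ and every neighbor $n'$ of $n+je$, \eqref{eq:support} gives
\[
m(n')\geq m(n)+(j-1)\sigma-\eta_R(n)\geq m(n).
\]
It also gives
\[
v(n+he)\geq m(n)+h\sigma-\eta_R(n)-E_R(n+he)\geq m(n).
\]
So Lemma~\ref{lem:rays} applies to the set of these points, and they contribute at most $8d^2\var(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Write $m:=\SZ f$ and $u:=\SR F$. Let $\eta_*(n):=\sum_{|w-n|\leq CR_0}|\nabla f(w)|$. If $C$ is large enough, then for $r<R_0$ and $|x-n|\leq2$, the numbers $\AZ_rf(n)$, $\AR_rF(x)$ and $F(x)$ are all within $\eta_*(n)$ of $f(n)$. Put
\[
\eta:=2\eta_*+\sum_{R\geq R_0\text{ dyadic}}\eta_R,\qquad\text{so that}\qquad\|\eta\|_1\lesssim\var(f).
\]

We first show that the restriction of $u$ to the lattice satisfies
\begin{equation}\label{eq:sample}
\var(u|_{\Z^d})\lesssim\|\nabla u\|_{L^1(\R^d)}+\var(f).
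\end{equation}
Fix $n\in\Z^d$ and let $B_2:=\{x\in\R^d:|x-n|\leq2\}$. Set $\xi(n,r):=0$ for $r<R_0$, and for $x'\in B_2$ define
\[
\psi(x'):=\sup_{x\in B_2,\ r>0}\bigl(\AR_rF(x)+\xi(n,r)\cdot(x'-x)\bigr).
\]
Then $\psi$ is convex. Taking $x=x'$ shows $\psi\geq u$, and Proposition~\ref{prop:linear}\,(ii) together with the choice of $\eta_*$ shows $\psi\leq u+\eta(n)$. Let $\bar u$ be the mean of $u$ over $B_2$ and let $|x-n|\leq1$. Then
\[
|\psi(x)-\bar u|\lesssim\int_{B_2}|\psi-\bar u|\lesssim\int_{B_2}|\nabla u|+\eta(n).
\]
In the first inequality, the upper bound for $\psi(x)$ is Jensen's inequality, and the lower bound follows by averaging $\psi(x)\geq2\psi(y)-\psi(2y-x)$ over $|y-x|\leq1/2$. The second inequality is Poincar\'e's. Hence $|u(n+e_i)-u(n)|\lesssim\int_{B_2}|\nabla u|+\eta(n)$, and summing over $n$ proves \eqref{eq:sample}.

Now let $v:=u|_{\Z^d}-\eta$. Proposition~\ref{prop:linear}\,(iii) and the choice of $\eta_*$ give $v\leq m$. Proposition~\ref{prop:linear}\,(iv) gives $E_R\leq H\eta_R+\eta$, and so $\|E_R\|_1\lesssim\var(f)$. Let $X$ be the set of all points at which the supremum defining $m$ is attained by a radius $r\geq R_0$. By Proposition~\ref{prop:compare} and \eqref{eq:sample},
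\[
\sum_{n\in X}\nabla^-m(n)\lesssim\var(u|_{\Z^d})+\|\eta\|_1+\var(f)\lesssim\|\nabla u\|_{L^1(\R^d)}+\var(f).
\]
If $n\notin X$ and $\nabla^-m(n)>0$, then by Lemma~\ref{lem:bv} the supremum is attained by a radius $r<R_0$. For each neighbor $n'$ we then have $m(n)-m(n')\leq\AZ_rf(n)-f(n')\leq2\eta_*(n)$. Summing these bounds and using \eqref{eq:coarea} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f$ be finitely supported. Its interpolation $F$ is Lipschitz with compact support. By \eqref{eq:K1} and the implicit function theorem, $\partial K$ is of class $C^{1,\theta}$. The functions $\sup_{1/j\leq r\leq j}\AR_rF$ converge boundedly to $\SR F$ as $j\to\infty$. Theorem~\ref{thm:long} and the lower semicontinuity of the variation thus give
\[
\|\nabla\SR F\|_{L^1(\R^d)}\lesssim\|\nabla F\|_{L^1(\R^d)}\leq\var(f).
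\]
Theorem~\ref{thm:transfer} now yields $\var(\SZ f)\lesssim\var(f)$.

The operator $\SZ$ commutes with adding constants and is $1$-Lipschitz on $\ell^\infty(\Z^d)$. Since convergence in $\BV(\Z^d)$ implies uniform convergence, Lemma~\ref{lem:bv}\,(i) and Fatou's lemma extend the bound to all $f\in\BV(\Z^d)$. Finally, $\MZ f=\SZ|f|$ and $\var(|f|)\leq\var(f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The map $f\mapsto|f|$ is continuous on $\BV(\Z^d)$ by the generalized dominated convergence theorem, so it suffices to treat $\SZ$. If $f_j\to f$ in $\BV(\Z^d)$, then $\SZ f_j\to\SZ f$ uniformly, which takes care of any finite set of edges. It remains to show that for every compact $\mathcal F\subset\BV(\Z^d)$,
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\sup_{f\in\mathcal F}\sum_{|n|>L}\nabla^-\SZ f(n)=0.
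\end{equation}

Let $f\in\mathcal F$, $m:=\SZ f$ and $T\in\N$. Let $f^T(n)$ be the mean of $f(n+y)$ over $y\in P_T:=\{-T,\dots,T\}^d$. Take a dyadic $R_1\geq R_0$ with $R_1^\varepsilon\geq\sqrt d\,T$, and put $\tau(n):=\sum_{|w-n|\leq CR_1}|\nabla f(w)|$ with $C$ large.

For $r<R_1$ we have $\AZ_rf^T(n)\leq f(n)+\tau(n)\leq m(n)+\tau(n)$. For dyadic $R\geq R_1$, $r\in[R,2R]$ and $y\in P_T$, Proposition~\ref{prop:linear}\,(i) with $x=n+y$ and $x'=n$ gives
\[
\AZ_rf(n+y)\leq m(n)+\xi\cdot y+\eta_R(n).
\]
Averaging over $y$ removes the linear term, so $\AZ_rf^T(n)\leq m(n)+\eta_R(n)$. Therefore, with
\begin{align*}
\eta&:=\tau\chi_{\{|n|>L-1\}}+\sum_{R\geq R_1\text{ dyadic}}\eta_R,&v&:=\SZ f^T-\eta,
\end{align*}
we have $v(n)\leq m(n)$ for $|n|>L-1$. For this $v$ we have $E_R\lesssim\AZ_{4R}|f-f^T|+\eta$, and so $\|E_R\|_1\lesssim T\var(f)+\|\eta\|_1$. By Theorem~\ref{thm:main}, $\var(v)\lesssim\var(f^T)+\|\eta\|_1$.

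Apply Proposition~\ref{prop:compare} to the points with $|n|>L$ at which the supremum is attained by a radius $r\geq R_1$. At the other points with $|n|>L$ we have $\nabla^-m(n)\lesssim\tau(n)$ by Lemma~\ref{lem:bv}\,(ii). Thus
\[
\sum_{|n|>L}\nabla^-m(n)\lesssim\var(f^T)+TR_1^{-\varepsilon}\var(f)+\sum_{|n|>L-1}\tau(n).
\]
The map $f\mapsto f^T$ is linear and does not increase the variation, and $\var(f^T)\lesssim\|f\|_1/T$ for finitely supported $f$. By Lemma~\ref{lem:bv}\,(i), $\var(f^T)\to0$ as $T\to\infty$, uniformly on $\mathcal F$. For fixed $R_1$, the last sum tends to $0$ as $L\to\infty$, again uniformly on $\mathcal F$. Choosing first $T$, then $R_1$ and then $L$ large proves \eqref{eq:tight}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:counter} and \ref{thm:integer}}

Let $K=-K$ be a convex body and let $\mathcal R\subset[0,\infty)$ be a set of radii. Call $n\in\Z^d\setminus\{0\}$ \emph{separating} if for some $r\in\mathcal R$ the set $B(n,r)$ contains $0$ but not $-e_1$, that is,
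\[
\rho(n)\leq r<\rho(n+e_1).
\]
Let $\mathcal B$ be the set of separating points that have a nonzero neighbor which is not separating. Both counterexamples come from the condition
\begin{equation}\label{eq:diverge}
\sum_{n\in\mathcal B}|n|^{-d}=\infty.
\end{equation}

\begin{lemma}\label{lem:dipoles}
If \eqref{eq:diverge} holds, then $\var(\sup_{r\in\mathcal R}\AZ_rf)/\var(f)$ is unbounded on the nonzero finitely supported $f:\Z^d\to\{0,1,2\}$.
\end{lemma}

\begin{proof}
Let $P$ be a large integer and $L:=P^d$. Define
\begin{align*}
f&:=\bigl(1+\chi_{P\Z^d}-\chi_{P\Z^d-e_1}\bigr)\chi_{[-L,L]^d},&m&:=\sup_{r\in\mathcal R}\AZ_rf.
\end{align*}
Then $\var(f)\lesssim(L/P)^d+L^{d-1}\lesssim L^{d-1}$.

Let $z\in P\Z^d\cap[-L/2,L/2]^d$, let $n\in\mathcal B$ with $|n|\leq\sqrt P$, and let $n'\neq0$ be a neighbor of $n$ that is not separating. For $r\leq cP$, the sets $B(z+n,r)$ and $B(z+n',r)$ contain no lattice point with $f\neq1$ except possibly $z$ and $z-e_1$. A separating radius for $n$ is $\lesssim|n|$, so
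\[
m(z+n)\geq1+c|n|^{-d}.
\]
The averages at $z+n'$ with $r\in\mathcal R$ and $r\leq cP$ are at most $1$. Those with $r>cP$ are at most $1+CP^{-d}$, because $f\leq1+\chi_{P\Z^d}$. Hence $m(z+n)-m(z+n')\gtrsim|n|^{-d}$ for large $P$. There are $\gtrsim L^{d-1}$ choices of $z$, and the points $z+n$ are all distinct. Therefore
\[
\frac{\var(m)}{\var(f)}\gtrsim\sum_{n\in\mathcal B,\ |n|\leq\sqrt P}|n|^{-d},
\]
which tends to infinity with $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $x=(x_1,x')$ with $x'=(x_2,\dots,x_d)$. The set
\[
Z:=\{0\}\cup\{a/q:q\geq3\text{ odd},\ a\text{ even},\ 0<a\leq q/\log q\}
\]
is compact, since for every $t>0$ only finitely many of its elements exceed $t$. Hence
\[
\mathcal C:=\{x'\in\R^{d-1}:x_2=tx_3\text{ for some }t\in Z\}
\]
is a closed symmetric cone. Every closed subset of a sphere is the zero set of a smooth nonnegative function. So there is an even $\Psi\in C_c^\infty(\R^{d-1})$ such that $\Psi(x')=\Psi(x'/|x'|)$ for $1/2\leq|x'|\leq1$, and such that on this annulus $\Psi$ vanishes exactly on $\mathcal C$. Let $\psi:\R\to[0,\infty)$ be smooth, even and convex, with $\psi=0$ on $[-1,1]$ and $\psi(2)>1$. For small $\kappa>0$ define
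\begin{align*}
\Phi(x)&:=|x'|^2+\psi(x_1)+\kappa x_1^2\Psi(x')^2,&K&:=\{x:\Phi(x)\leq1\}.
\end{align*}

The set $K$ is compact, symmetric and contained in $\{|x_1|<2\}$. On this slab, the second derivative of $x_1^2\Psi(x')^2$ in a direction $(y_1,y')$ is
\[
2(y_1\Psi)^2+8(y_1\Psi)x_1\partial_{y'}\Psi+2x_1^2\bigl((\partial_{y'}\Psi)^2+\Psi\partial_{y'}^2\Psi\bigr)\geq-C_\Psi|y'|^2,
\]
as one sees by completing the square in $y_1\Psi$. So for small $\kappa$ the function $\Phi$ is convex on the slab. As $\Phi(0)=0$, its gradient does not vanish on $\{\Phi=1\}$. Thus $K$ is a symmetric convex body with $C^\infty$ boundary.

Let $x\neq0$ with $|x_1|\leq|x'|$, and put $y:=x/\rho(x)\in\partial K$. Then $|y_1|\leq|y'|\leq1$, so $\psi(y_1)=0$, and $|y'|\geq1/2$ if $\kappa$ is small. The equation $\Phi(y)=1$ becomes
\[
\rho(x)^2=|x'|^2+\kappa x_1^2\Psi(x'/|x'|)^2.
\]
Take $\mathcal R=[0,\infty)$. By this formula, a lattice point $n=(n_1,n')$ with $0\leq n_1\leq|n'|-1$ is separating if and only if $n'\notin\mathcal C$.

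Consider the points $n=(n_1,a,q,n_4,\dots,n_d)$ with $q\geq3$ odd, $a$ odd, $1\leq a\leq q/\log q-1$ and $0\leq n_1,n_4,\dots,n_d<q$. We have $a/q\notin Z$, because a quotient of odd integers cannot be written with an even numerator and an odd denominator. On the other hand $(a+1)/q\in Z$. So $n$ is separating and $n+e_2$ is not, which means $n\in\mathcal B$. Since $|n|\lesssim q$,
\[
\sum_{n\in\mathcal B}|n|^{-d}\gtrsim\sum_{q\geq101\text{ odd}}\frac q{\log q}\cdot q^{d-2}\cdot q^{-d}=\sum_{q\geq101\text{ odd}}\frac1{q\log q}=\infty.
\]
Lemma~\ref{lem:dipoles} now gives the second assertion of the theorem.

For the first let $f=1+\chi_{\{0\}}-\chi_{\{-e_1\}}$. Then $\MZ f(n)\geq1+c|n|^{-d}$ at separating points, and $\MZ f(n)\leq1$ at all other $n\neq0$. Hence $\var(\MZ f)\gtrsim\sum_{n\in\mathcal B}|n|^{-d}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Take $\mathcal R=\N_0$. Let $n\in\Z^d$ with $|n|$ large and $1/3\leq n_1/|n|\leq1/2$. The four consecutive intervals
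\[
\bigl[\,|n+je_1|,\ |n+(j+1)e_1|\,\bigr),\qquad j=0,1,2,3,
\]
have lengths in $(1/4,2/3)$. Their union therefore contains at least one and at most three integers. So at least one of the points $n,n+e_1,n+2e_1,n+3e_1$ is separating, and at least one is not. Thus every such $n$ is within distance $3$ of a point of $\mathcal B$. The sum of $|n|^{-d}$ over these $n$ diverges, so \eqref{eq:diverge} holds and Lemma~\ref{lem:dipoles} applies.
\end{proof}

\end{document}
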